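\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{Stationary Black Holes That Boundary Measurements Do Not Determine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirichlet-to-Neumann operator of the wave equation determines a stationary
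Lorentzian metric as far as the ergosphere. We prove that it does not in general
determine the metric between the ergosphere and the event horizon, or the horizon
itself. In three or more space dimensions we construct two smooth metrics with the
same boundary measurements whose event horizons are not homeomorphic, and an
infinite-dimensional family of black holes with the same measurements and conformally
inequivalent exteriors. Uniqueness also fails for acoustic metrics, in two or more
space dimensions. In three space dimensions the measurements determine neither the
size of a black hole nor, if asymptotically flat ends are allowed, its existence.
\end{abstract}

\section{Introduction}

Let $\D\subset\R^n$, $n\ge2$, be an open ball, and let $g$ be a Lorentzian metric of
signature $(+1,-1,\dots,-1)$ on $\R_t\times\overline\D$, where $t=x_0$. Its wave
equation is
\begin{equation}\label{wave}
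L_gu=\sum_{j,k=0}^n\frac{\p}{\p x_j}\Big(\sqrt{|g(x)|}\,g^{jk}(x)
\frac{\p u}{\p x_k}\Big)=0 .
\end{equation}
All metrics in this paper are \emph{stationary}: the coefficients are $C^\infty$
functions of $x=(x_1,\dots,x_n)$ alone, $g^{00}>0$ everywhere, and $g_{00}>0$ near
$\p\D$. The set $\{g_{00}<0\}$ is the \emph{ergoregion}, and its boundary is the
\emph{ergosphere}. Such metrics describe rotating black holes in general relativity,
and also sound or light in a moving medium \cite{Vis98}.

Given Dirichlet data in $C_0^\infty(\R\times\p\D)$, equation \eqref{wave} has a unique
solution that vanishes for $t\ll0$ \cite[Section 24.1]{Hor85}. The
\emph{Dirichlet-to-Neumann (DN) operator} $\Lambda_g$ takes these data to the normal
derivative of the solution on $\R\times\p\D$. Thus the measurements are made on the
whole boundary and for all times.

Call a piecewise smooth path $x(t)$ \emph{timelike} if $(t,x(t))$ is a timelike curve.
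The \emph{black hole} $\B(g)$ consists of the points from which no timelike path leads
to $\p\D$. The \emph{white hole} $\W(g)$ consists of the points that no timelike path
from $\p\D$ reaches. Both sets are compact. The \emph{domain of outer communication}
is
\[
\OO(g)=\overline\D\setminus(\B(g)\cup\W(g)),
\]
and the boundary of $\B(g)\cup\W(g)$ is the \emph{event horizon}. Two metrics are
\emph{conformally equivalent} if there is a conformal diffeomorphism
$\R\times\OO(g)\to\R\times\OO(g')$ equal to the identity on $\R\times\p\D$. They are
\emph{equivalent} if this map can be taken to be an isometry.

The DN operator carries no information about the inside of a black or white hole. The
inverse problem is whether it determines $g$ up to equivalence, or at least determines
the event horizon.

Where $g_{00}>0$, the problem is solved by the boundary control method \cite{BK92},
which rests on Tataru's unique continuation theorem \cite{Tat95}. In this way Eskin
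\cite{Esk09,Esk20} recovered the metric between $\p\D$ and the ergosphere, and in
\cite[Section 6]{Esk11} he posed the problem of recovering the event horizon. Eskin and
Hall \cite{EH14} determined the horizon up to a change of variables when $n=2$ and the
ergosphere is a nowhere characteristic Jordan curve around a singularity; see also
\cite[Theorem 4.1]{Esk20}. Uniqueness theorems for time-dependent metrics, such as
\cite{AFO22,ORS26}, make strong geometric assumptions. The counterexamples of Oksanen
and Sarkkinen \cite{OS26} change the metric in a region that cannot exchange signals
with the boundary, so they do not touch the question above.

We answer that question in the negative. Even the topology of the horizon is not
determined.

\begin{theorem}\label{top}
Let $n\ge3$. There are two stationary metrics $g,g'$ on $\R\times\overline\D$, equal to
the Minkowski metric near the boundary, such that $\Lambda_g=\Lambda_{g'}$, the event
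horizon of $g$ has two connected components, and the event horizon of $g'$ is
connected. The domains $\OO(g)$ and $\OO(g')$ are not homotopy equivalent.
\end{theorem}

Each of these metrics has both a black hole and a white hole. With a black hole alone,
the conformal structure of the exterior can still be deformed in infinitely many
directions. Put
\[
\mathcal F=\{f\in C_0^\infty((0,1);\R):|f'|<1\}.
\]

\begin{theorem}\label{family}
Let $n\ge3$. There are stationary metrics $g_f$, $f\in\mathcal F$, equal to the
Minkowski metric near the boundary, each with a nonempty connected black hole and no
white hole, such that $\Lambda_{g_f}$ does not depend on $f$ and no two of them are
conformally equivalent.
\end{theorem}

\begin{theorem}\label{acoustic}
Let $n\ge2$. There are two vector fields $v_0,v_1\in C_0^\infty(\D;\R^n)$ whose
acoustic metrics $dt^2-|dx-v_j\,dt|^2$ have the same DN operator and are not
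conformally equivalent.
\end{theorem}

A second construction changes only the conformal factor, but it applies to any black
hole.

\begin{theorem}\label{size}
Let $n=3$.

\emph{(a)} Let $g$ be a stationary metric with $g_{00}>0$ outside an open ball
$\D'\Subset\D$, and let $\lambda>0$. There are stationary metrics $g_1,g_2$, equal to
$g$ near $\p\D$ and having the same black and white holes as $g$, such that
\[
\Lambda_{g_1}=\Lambda_{g_2},\qquad g_1=g\ \text{ and }\ g_2=\lambda^2g\quad\text{in }\D'.
\]

\emph{(b)} Let $g$ be the Kerr metric with $0<|a|<m$, in ingoing Kerr--Schild
coordinates and smoothed inside the black hole, and let $\D$ contain the closure of its
ergoregion. Every $C^0$ neighborhood of $g$ contains two inequivalent stationary metrics
with the same DN operator and with the same ergoregion and black hole as $g$.
\end{theorem}

By (a), Kerr black holes of masses $m$ and $\lambda m$ give the same measurements when
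they are seen through suitable smooth media.

\begin{theorem}\label{exist}
Let $n=3$ and let $O_1,O_2$ be two points of $\D$. There are stationary metrics $g,g'$ on
$\R\times(\overline\D\setminus\{O_1,O_2\})$ with $\Lambda_g=\Lambda_{g'}$ and the
following properties. The metric $g$ has no black or white hole, and near each $O_j$ it
is isometric to the Minkowski metric outside a ball. The metric $g'$ is asymptotically
flat at $O_2$, and $O_1$ lies in a black hole of $g'$ bounded by a smooth sphere.
\end{theorem}

Theorems \ref{top}--\ref{acoustic} use a layer of characteristic surfaces, which waves
cross in one direction without reflection. Only the transmission through the layer is
observed, and many layers have the same transmission. For gravitational plane waves this
loss of information can be read from known formulas \cite{War87,GV91}, and there is a
related effect in elliptic problems with data on disjoint sets \cite{DKN15}. A plane
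wave has infinite extent, however. We take a homothety of the plane wave as the time
translation. This lets us cut the layer off and hide its edge in a ring-shaped black
hole.

Theorems \ref{size} and \ref{exist} use as conformal factor a solution that violates
unique continuation. Daud\'e, Kamran and Nicoleau \cite{DKN19} introduced this idea for
H\"older continuous Riemannian metrics. In an ergoregion it can be carried out with
smooth coefficients.

Section \ref{paths} collects facts about timelike paths and conformal maps. In Section
\ref{layers} we construct the layers and show how to truncate them. Theorems \ref{top}
and \ref{family} are proved in Section \ref{holes}, Theorem \ref{acoustic} in Section
\ref{ac}, and Theorems \ref{size} and \ref{exist} in Section \ref{conf}. A dilation of
$(t,x)$ changes the radius of $\D$, so in Sections \ref{holes} and \ref{ac} we take $\D$
as large as needed.

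\section{Timelike paths}\label{paths}

\subsection{The metric as a moving medium}

Write the quadratic form of the matrix $\sqrt{|g|}\,g^{jk}$ as
\begin{equation}\label{G}
G(\tau,\xi)=\mu\big[(\tau+v\cdot\xi)^2-H(\xi)\big],
\end{equation}
where $\mu(x)>0$, $v(x)$ is a vector field and $H(x)$ is positive definite. Since
$n\ge2$, every triple $(\mu,v,H)$ comes from exactly one metric. A path is timelike if
and only if
\[
H^{-1}(\dot x-v)<1 .
\]
This is the description of causality by Zermelo navigation; see \cite{CJS14}. We write
$p\to q$ if a timelike path leads from $p$ to $q$. This relation is open and transitive.
We shall use three simple facts.
\begin{enumerate}
\item[(i)] Integral curves of $v$ are timelike, whatever $H$ is.
\item[(ii)] Call $x$ \emph{subsonic} if $H^{-1}(v)<1$, that is, if $g_{00}(x)>0$. Then
$p\to q$ for any two points of a connected set of subsonic points.
\item[(iii)] If $v$ is replaced by $\alpha v$, where $0\le\alpha(x)\le1$, every timelike
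path remains timelike after reparametrization. Indeed, the velocity
$(\alpha+\epsilon)\dot x$ differs from $\alpha v$ by $\alpha(\dot x-v)+\epsilon\dot x$,
and we take $\epsilon>0$ small.
\end{enumerate}
A timelike path from a point of $\OO(g)$ to $\p\D$ stays in $\OO(g)$. Hence $\OO(g)$ is
connected.

\subsection{Trapping and repelling sets}

A closed set is \emph{trapping} if no timelike path leaves it, and \emph{repelling} if no
timelike path enters it. Since $\to$ is open, a repelling set is the closure of its
interior, and no timelike path enters this interior.

We use finite speed of propagation in the following standard form. Let $Y$ be a
relatively open subset of $\overline\D$ that no timelike path enters. If $L_gu=0$ in
$\R\times Y$, and $u$ vanishes for $t\ll0$ and on $\R\times(Y\cap\p\D)$, then $u=0$ in
$\R\times Y$. The same holds on $\R^n$ if timelike velocities are $O(1+|x|)$, since the
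metric is then globally hyperbolic.

A $C^1$ function $\beta(x)$ is called \emph{increasing} at the points where
\[
v\cdot d\beta\ \ge\ H(d\beta)^{1/2}>0 .
\]
There it increases strictly along timelike paths. Suppose that, near each of its
boundary points, a closed set is obtained by finite unions and intersections from sets
$\{\beta_i\ge c_i\}$ with $\beta_i$ increasing. Then it is trapping. With
$\{\beta_i\le c_i\}$ in place of $\{\beta_i\ge c_i\}$ it is repelling. The next lemma
arranges this by changing $v$ outside a given set.

\begin{lemma}\label{close}
Let $(\mu,v,H)$ be given on $\R^n$. Let $Q,K_1,\dots,K_m$ be compact sets, and let
$\beta_i$ be a $C^1$ function near $K_i$. Assume:

\emph{(a)} if $K_i$ meets $Q$, then $\beta_i$ is increasing near $K_i$;

\emph{(b)} at each point $x$ there is a vector on which $d\beta_i$ is positive for all
$i$ with $x\in K_i$.

Then there is $v'\in C_0^\infty(\R^n;\R^n)$, vanishing on $Q$, such that each $\beta_i$
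is increasing near $K_i$ for $(\mu,v+v',H)$.
\end{lemma}

\begin{proof}
By (b) and a partition of unity there is $Z\in C_0^\infty(\R^n;\R^n)$ with
$Z\cdot d\beta_i>0$ near $K_i$ for every $i$. Let $\chi\ge0$ be smooth and vanish exactly
on $Q$. Take $v'=M\chi Z$ with $M$ large.
\end{proof}

\subsection{Conformal maps}

\begin{lemma}\label{rigid}
Let $\Phi$ be a conformal equivalence from $g$ to $g'$. Suppose $g=g'$ on a connected,
relatively open set $Y\subset\OO(g)$ that contains $\p\D$. Then $\Phi$ is the identity on
$\R\times Y$.
\end{lemma}

\begin{proof}
At a boundary point, $d\Phi$ is a conformal linear map that fixes a timelike hyperplane
pointwise and preserves its sides. So $d\Phi=I$ there. Therefore, near the boundary,
$\Phi$ maps every null geodesic transversal to the boundary into itself. A nearby point
is the only local intersection of two such geodesics, so $\Phi$ is the identity on an
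open set. A conformal map of a connected manifold of dimension at least three is
determined by its $2$-jet at one point \cite{Kob72}, and the lemma follows.
\end{proof}

\section{Invisible layers}\label{layers}

Write $x=(y,z)\in\R^{n-1}\times\R$ and $\xi=(\eta,\zeta)$. A \emph{layer} is a stationary
metric on $\R\times\R^n$ for which $z$ is increasing and timelike velocities are
$O(1+|x|)$. Let $h$ be a smooth source that vanishes for $t\ll0$ and whose support in $x$
is a compact set disjoint from $\{0\le z\le1\}$. The \emph{forward solution} of $Lu=h$ is
the one that vanishes for $t\ll0$.

We say that two layers \emph{have the same transmission} if there is a compact interval
$J\subset(0,1)$ such that the two metrics, and the two forward solutions for every such
$h$, agree for $z\notin J$.

\subsection{Two families of layers}

For $n\ge3$ and $f\in\mathcal F$ put
\[
B_f(z,\eta)=z|\eta|^2+f(z)(\eta_1^2-\eta_2^2),\qquad \gamma_f=\p_zB_f .
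\]
The quadratic form $\gamma_f(z,\cdot)$ is positive definite and has trace $n-1$. The
first family is
\begin{equation}\label{I}
G_f=2(\tau+\zeta)(\tau+y\cdot\eta)-\gamma_f(z,\eta).
\end{equation}
It has the form \eqref{G}, with
\begin{equation}\label{Iv}
\mu=2,\qquad v=\tfrac12(y,1),\qquad
H_f=\tfrac14(\zeta-y\cdot\eta)^2+\tfrac12\gamma_f(z,\eta).
\end{equation}
Since $v\cdot dz=H_f(dz)^{1/2}=1/2$, these are layers.

\begin{lemma}\label{transI}
Any two layers \eqref{I} have the same transmission.
\end{lemma}

\begin{proof}
If $h$ is supported in $z>1$, the forward solution vanishes for $z\le1$, so it is the
same for all $f$. Let $h$ be supported in $z<0$. By finite speed of propagation the
forward solution $u$ does not depend on $f$ for $z\le0$. The operator is
\[
L=(\p_t+\p_z)(2\p_t+2y\cdot\p_y+n-1)-\gamma_f(z,\p_y).
\]
Put
\begin{equation}\label{VY}
s=t-z,\qquad V=-\tfrac12e^{-2s},\qquad Y=e^{-s}y,\qquad u=e^{-(n-1)s/2}\,\Psi(V,Y,z).
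\end{equation}
In the coordinates $(V,Y,z)$ the field $\p_t+\p_z$ becomes $\p_z$, the field
$\p_t+y\cdot\p_y$ becomes $e^{-2s}\p_V$, and $\p_y$ becomes $e^{-s}\p_Y$. Hence
\begin{equation}\label{plane}
Lu=e^{-(n+3)s/2}\big(2\p_z\p_V-\gamma_f(z,\p_Y)\big)\Psi .
\end{equation}
Fix $z_1>0$ and $V_1<0$. For $0\le z\le z_1$ and $V\le V_1$, the function $\Psi$ has
compact support in $Y$, and it vanishes for $V\le V_0$, for some $V_0$. Let $\mathcal I$
be integration in $V$ from $V_0$, a bounded operator on $C([V_0,V_1])$. After a Fourier
transform in $Y$, the equation $Lu=0$ becomes
$\p_z\hat\Psi=-\frac12\gamma_f(z,\eta)\,\mathcal I\hat\Psi$. Therefore
\[
\hat\Psi(\cdot,\eta,z)=\exp\big(-\tfrac12B_f(z,\eta)\,\mathcal I\big)\,\hat\Psi(\cdot,\eta,0).
\]
At every height $z$ with $f(z)=0$, this is the solution for the zero profile.
\end{proof}

For $n\ge2$ and $f\in C_0^\infty(0,1)$ with $0\le f\le1$, the second family consists of
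the acoustic metrics
\begin{equation}\label{II}
\mu=1,\qquad H=|\xi|^2,\qquad v=w(z)\,\p_{y_1}+\p_z,\qquad w=2+f .
\end{equation}

\begin{lemma}\label{transII}
If the profiles $f_0$ and $f_1$ are equimeasurable, the two layers \eqref{II} have the
same transmission.
\end{lemma}

\begin{proof}
As before we may assume that $h$ is supported in $z<0$, and by causality that it has
compact support in $t$. Here $L=(\p_t+v\cdot\nabla)^2-\Delta$, and the energy estimate
shows that $u$ grows at most exponentially in $t$. Take the Fourier transform in $y$, and
the Laplace transform in $t$ with dual variable $\lambda$, where
$\operatorname{Re}\lambda$ is large. With $\omega(z)=\lambda+iw(z)\eta_1$ we get, for
$z\ge0$,
\[
2\omega\,\p_z\hat u+(\omega'+\omega^2+|\eta|^2)\,\hat u=0 .
\]
Thus
\[
\hat u(z)=\Big(\frac{\omega(0)}{\omega(z)}\Big)^{1/2}
\exp\Big(-\frac12\int_0^z\Big(\omega+\frac{|\eta|^2}{\omega}\Big)dz'\Big)\,\hat u(0).
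\]
For $z$ above the supports of both profiles, this depends only on the distribution of the
values of $f$.
\end{proof}

\subsection{Truncation of a layer}

For $R>0$ let
\[
Q=\{|y|\le R+2,\ -1\le z\le2\}.
\]

\begin{lemma}\label{trunc}
Consider two layers, numbered $0$ and $1$, with the same transmission. Let $S^+$ be
trapping and $S^-$ repelling for both, and suppose that
\[
\{|y|\ge R+1,\ -1\le z\le2\}\subset\Int S^+\cup\Int S^- .
\]
Let $g_0,g_1$ be stationary metrics on $\R\times\overline\D$, where $Q\subset\D$, such
that $g_j$ equals the $j$-th layer on $Q$. Let $T^+,T^-\subset\D$ be compact sets,
respectively trapping and repelling for both metrics, with $T^\pm\cap Q=S^\pm\cap Q$. If
$g_0=g_1$ outside $Q\cup T^+\cup T^-$, then $\Lambda_{g_0}=\Lambda_{g_1}$. The sets
$S^-$ and $T^-$ may be empty.
\end{lemma}

\begin{proof}
Let $L_0,L_1$ be the operators of the layers. Let $u_0$ solve the initial-boundary value
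problem for $g_0$ with given Dirichlet data. It vanishes in $\Int T^-$, hence to infinite
order on $T^-$. Put $Q'=\{|y|\le R+1,\ 0\le z\le1\}$, and take
$\chi\in C_0^\infty(\Int Q)$ equal to $1$ near $Q'$.

The function $L_0(\chi u_0)$ vanishes near $Q'$ and in $\Int S^-$. So its support in $x$
meets $\{0\le z\le1\}$ in a compact subset of $\Int S^+$. Multiplying by a cutoff
function of $x$, we obtain a source $h$ that is supported away from $\{0\le z\le1\}$,
vanishes in $\Int S^-$, and equals $L_0(\chi u_0)$ outside $S^+$.

Let $U_j$ be the forward solution of $L_jU_j=h$. By finite speed of propagation,
\[
U_0=\chi u_0\ \text{ outside }S^+,\qquad U_0=U_1=0\ \text{ in }\Int S^- .
\]
Also $U_1=U_0$ for $z\notin J$. Therefore, outside $S^+$, the difference $U_1-U_0$
vanishes off the set $\{z\in J\}\setminus(\Int S^+\cup\Int S^-)$, which is a compact
subset of $\Int Q'$.

On $\R\times(\overline\D\setminus T^+)$ define $u_1=U_1$ for $x\in Q'$ and $u_1=u_0$ for
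$x\notin Q'$. By the previous paragraph $u_1$ is smooth. It solves $L_{g_1}u_1=0$ in
$Q'$, where $h=0$. At any other point, either the two metrics agree nearby or the point
is in $T^-$, and the equation holds there too. No timelike path enters
$\overline\D\setminus T^+$. Hence, on this set, $u_1$ is the solution for $g_1$ with the
given Dirichlet data. It equals $u_0$ near the boundary.
\end{proof}

\subsection{The profile is a conformal invariant}

In both families there are coordinates $(X,z)$, $X\in\R^n$, independent of $f$, in which
the null cone is
\[
\zeta=p_f(z,\sigma)\qquad\text{for $\sigma=(\tau,\eta)$ near }(1,0).
\]
Here $\sigma$ is dual to $X$, and it is constant on null bicharacteristics. For \eqref{I}
we take $X=(V,Y)$ from \eqref{VY}, and for \eqref{II} we take $X=(t,y)$. At $\tau=1$ we
have, respectively,
\begin{equation}\label{pf}
p_f=\frac{\gamma_f(z,\eta)}2,\qquad
p_f=\frac{|\eta|^2}{2(1+w\eta_1)}-\frac{1+w\eta_1}2 .
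\end{equation}
The \emph{central ray} is the segment $-1/2\le z\le1$ of the null geodesic with
$\sigma=(1,0)$ that starts at $t=0$, $y=0$, $z=-1/2$. For \eqref{I} it stays on the axis
$y=0$. For \eqref{II} it has $y=y_1e_1$ with $dy_1/dz=w/2$, so $|y|<3$. Assume $R\ge3$.

\begin{lemma}\label{profile}
Let $g_0,g_1$ be equal on $Q$ to two layers of the same family, with profiles $f_0,f_1$.
Let $\Phi$ be a conformal map from $g_0$ to $g_1$, defined near the central ray of $g_0$
and equal to the identity near its initial point. Then $f_0=f_1$.
\end{lemma}

\begin{proof}
Write $\Phi=(X',z')$. The cotangent lift of $\Phi$ maps null bicharacteristics to null
bicharacteristics. Take a point near the central ray and $\sigma$ near $(1,0)$. The
corresponding bicharacteristic comes from the region where $\Phi$ is the identity, so its
image has the same $\sigma$. Hence
\[
\sigma\cdot dX'+p_{f_1}(z',\sigma)\,dz'=\sigma\cdot dX+p_{f_0}(z,\sigma)\,dz,
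\]
as long as the image of the ray remains in $\Int Q$.

Set $\tau=1$ and expand in $\eta$, using \eqref{pf}. The traces of the quadratic terms
give $dz'=dz$, so $z'=z$. The image is therefore the central ray of $g_1$, and it remains
in $\Int Q$ up to $z=1$. For \eqref{I} the quadratic terms now give $f_0'=f_1'$. For
\eqref{II} the cubic terms give $f_0=f_1$.
\end{proof}

\section{Black holes with the same boundary measurements}\label{holes}

Throughout this section $n\ge3$, and the layers are those of \eqref{I}.

\subsection{Increasing functions}

By \eqref{I} and \eqref{Iv}, a function $\beta$ is increasing if
\[
\beta_z>0,\qquad y\cdot\beta_y\ge0,\qquad
2\beta_z\,(y\cdot\beta_y)\ge\gamma_f(z,\beta_y).
\]
This holds for
\[
F_\eta=(y\cdot\eta)_+^2+B_f(z,\eta)\quad(\eta\ne0),\qquad N=|y|^2+(n-1)z .
\]
For $F_\eta$ the last condition is an equality. For $N$ it follows from
$\gamma_f(z,y)\le(n-1)|y|^2$. Define
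\begin{align*}
P&=\{F_{e_1+e_2}\ge8,\ F_{e_1-e_2}\ge8\},\\
T_f^-&=\{F_{-e_1}\le\tfrac14;\ \ F_\eta\le\tfrac{15}2\text{ for }
\eta=e_1,\pm e_2,\dots,\pm e_{n-1};\ \ -z\le3\}.
\end{align*}
Since $B_f(z,e_1\pm e_2)=2z$, the trapping set $P$ does not depend on $f$. The set
$T_f^-$ is compact, lies in $\{z<1,\ |y_j|<4\}$, and depends on $f$ only in $\{0<z<1\}$.
These two sets meet for some profiles and not for others.

\emph{A profile for which they meet.} Choose $f_*\in\mathcal F$ with $f_*(1/2)=-0.3$. At
the point $y=\sqrt{7.1}\,e_1$, $z=1/2$ we have $F_{e_1\pm e_2}=8.1$, $F_{e_1}=7.3$,
$F_{-e_1}=0.2$, and $F_{\pm e_j}\le0.8$ for $j\ge2$. So
\begin{equation}\label{meet}
P\cap T_{f_*}^-\neq\emptyset .
\end{equation}

\emph{The profile $f=0$.} Increase the bounds $\frac14$, $\frac{15}2$, $3$ in the
definition of $T_0^-$ by $0.1$. This gives a compact convex body with $T_0^-$ in its
interior. Let $\Sigma$ be its boundary. In this body
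\[
(y_1)_+^2+2z\le F_{e_1}+F_{-e_1}\le7.95 .
\]
On the other hand $y_1\ge\sqrt{8-2z}$ in $P\cap\{z<4\}$. So $\Sigma$ separates $T_0^-$
from $P$. The next lemma will let us place $\Sigma$ in the domain of outer communication.

\begin{lemma}\label{through}
Let $f=0$. There is a number $N_0$ such that every $p\in\Sigma$ with $z(p)\ge-1$ lies on a
timelike path from $\{z=-2\}$ to $\{z=2\}$ that avoids $T_0^-\cup P$ and stays in
$\{N\le N_0\}$.
\end{lemma}

\begin{proof}
By \eqref{plane} the metric is a positive multiple of $2\,dz\,ds-|dy-y\,ds|^2$, where
$s=t-z$. Parametrize paths by $z$ and put $\kappa=ds/dz$. A path is timelike if
$|y'-\kappa y|^2<2\kappa$.

Fix a unit vector $\eta$, and let $m(z)$ be a smooth function with $1+2mm'>0$. The
inequality $(m'-\kappa m)^2<2\kappa$ reads
\[
m^2\kappa^2-2(1+mm')\kappa+m'^2<0 .
\]
Its discriminant is $4(1+2mm')>0$. So it holds on a nonempty open interval of $\kappa$,
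and we can choose $\kappa(z)$ smoothly. Let the part of $y$ orthogonal to $\eta$ solve
$y_\perp'=\kappa y_\perp$. We conclude that \emph{every function $m(z)$ with
$(m^2+z)'>0$ is realized as $y\cdot\eta$ on a timelike path}, and $y_\perp$ may be
prescribed at one height. On this path $F_\eta=m_+^2+z$.

Since $p\notin P$, we have $F_\eta(p)<4$ for one of $\eta=(e_1\pm e_2)/\sqrt2$. If
$m(p)\le0$, keep $m$ constant up to $z=2$. If $m(p)>0$, keep $m$ positive and let $m^2+z$
grow linearly until, at $z=2$, it takes a value between $\max(F_\eta(p),2)$ and $4$. In
both cases $p\to p''$ for some $p''\in\{z=2\}\setminus P$.

Since $p\in\Sigma$, one of the functions $F_\eta$ that define $T_0^-$ exceeds its bound
$b$ at $p$. If $m(p)>0$, continue down to $z=-2$, giving $m^2+z$ a positive slope so
small that $F_\eta>b$ throughout. If $m(p)\le0$, then $z(p)>b$. In this case we first go
down by a short distance while raising $m$ linearly to a small positive value. This
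respects $1+2mm'>0$ and leads to the previous case. Thus $p'\to p$ for some
$p'\in\{z=-2\}\setminus T_0^-$.

By compactness, and since $\to$ is open, finitely many pairs $(p',p'')$ serve for all
$p$. A timelike path from $p'$ to $p''$ avoids $T_0^-\cup P$ and satisfies $N\le N(p'')$,
because the functions $F_\eta$ and $N$ are increasing.
\end{proof}

\subsection{Construction of the metrics}\label{constr}

Fix $R>10n$ with $R^2>N_0$. Then $\Sigma\subset\{N<R^2\}$, while $N>R^2$ for
$|y|\ge R+1$, $z\ge-3$. We treat two cases together.
\begin{itemize}
\item Case A: $S^+=\{N\ge R^2\}\cup P$, and $T_f^-$ is as above.
\item Case B: $S^+=\{N\ge R^2\}$, and everything that concerns $T_f^-$ or $\Sigma$ is
omitted.
\end{itemize}
In both cases put
\[
T^+=S^+\cap\{|y|\le R+3,\ |z|\le3\}.
\]

\emph{Step 1: closing off the traps.} We apply Lemma \ref{close} to the layer with $f=0$.
The sets $K_i$ are the closed faces of $T^+$ and $T_0^-$, and the $\beta_i$ are their
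defining functions. For $T^+$ these are $N$, the two functions $F_{e_1\pm e_2}$ (on faces
contained in $\{N\le R^2\}$), $z$ on the bottom, $-z$ on the top, and $-|y|$ on the side.
For $T_0^-$ they are the functions $F_\eta$, and $-z$ on the bottom.

The faces with $\beta_i=-z$ or $\beta_i=-|y|$ do not meet $Q$, so (a) holds. To check
(b), recall that $T^+\cap T_0^-=\emptyset$.
\begin{itemize}
\item Where neither $-z$ nor $-|y|$ occurs, use $\p_z$.
\item Where $-|y|$ occurs, the only other possible function is one of $\pm z$, and the two
differentials are independent.
\item At the remaining points $z=\pm3$, and we use $M\,y\cdot\p_y-\p_z$ with $M$ large.
This works because $y\ne0$ if the point is on the face of $N$, and $y\cdot\eta>0$ if it is
on the face of $F_\eta$.
\end{itemize}
Denote the resulting vector field again by $v$.

Let $0\le\chi(y)\le1$ be smooth, equal to $1$ for $|y|\le R+2$ and to $0$ for
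$|y|\ge R+5/2$. Consider the metrics
\begin{equation}\label{pre}
\big(2,\ v,\ H_0+\chi\,(H_f-H_0)\big),\qquad f\in\mathcal F .
\end{equation}
They equal the layers on $Q$, and they do not depend on $f$ outside $Q\cup T^+$. A point
of $\p T^+$ or $\p T_f^-$ with $0\le z\le1$ either lies in $\Int Q$ or has $|y|=R+3$.
Therefore $T^+$ is trapping and $T_f^-$ is repelling, for every $f$.

\emph{Step 2: three connected regions.} The compact set
$\mathcal N=Q\cup\p T^+\cup\p T_f^-$ does not depend on $f$. Its complement is the union
of
\[
\E_+=\Int T^+\setminus Q,\qquad \E_-=\Int T_0^-\setminus Q,\qquad
\E_0=\R^n\setminus(Q\cup T^+\cup T_0^-).
\]
Each of these sets is connected. Indeed, $\E_-$ is convex. The set $S^+$ is preserved by
$y\mapsto\lambda y$, $\lambda\ge1$, and it misses the axis for $|z|\le3$. So any point of
$\E_+$ can be moved radially into the connected ring $R+2<|y|<R+3$, $|z|<3$. A point of
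$\E_0$ in the cylinder $|y|\le R+3$, $|z|\le3$ has $z>2$ or $z<-1$. In the first case it
can be moved radially to the axis and then up. In Case B the same argument works for
$z<-1$. In Case A, every horizontal ray from the axis at a height $-3\le z<-1$ meets this
part of $\E_0$ in the nonempty open interval between $T_0^-$ and $T^+$. So this part is
connected, and it adjoins $\{z<-3\}$.

\emph{Step 3: stopping the flow.} Every integral curve of $v$ leaves $\mathcal N$ in both
time directions. Indeed, $\dot z=1/2$ in $Q$, and outside $Q$ the field $v$ is transversal
to every face. By compactness there are a neighborhood $\mathcal U$ of $\mathcal N$ and a
compact set $C$ disjoint from $\mathcal N$ such that both half-orbits of every point of
$\mathcal U$ meet $C$. We add to $C$ the following finitely many points.
\begin{itemize}
\item The endpoints of a short integral curve from $\E_0$ to $\E_+$ through the top of
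$T^+$, and of one from $\E_-$ to $\E_0$ through the bottom of $T_0^-$.
\item In Case A, enough points of $\E_0$ so that, for $f=0$, every $p\in\Sigma$ satisfies
$q'\to p\to q''$ for two of them. If $z(p)<-1$, then $p$ itself is in $\E_0$. Otherwise we
take the part in $Q$ of the path of Lemma \ref{through} and prolong it slightly along $v$
at both ends. Finitely many points suffice because $\to$ is open.
\item In Case B, the two endpoints in $\E_0$ of a slight prolongation of the integral
curve $Q\cap\{y=0\}$.
\end{itemize}
Choose closed connected sets $C_j\subset\E_j$, $j\in\{-,0,+\}$, whose union contains $C$
and $\R^n\setminus\mathcal U$. Let $0\le\alpha\le1$ be a smooth function with compact
support that equals $1$ near $\mathcal N$ and vanishes on each $C_j$. Replace $v$ by
$\alpha v$ in \eqref{pre}. Far away, deform $(\mu,H)$ to $(1,|\xi|^2)$, and take $\D$ so
large that the metric is the Minkowski metric near $\p\D$ and $\p\D\subset C_0$. This
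defines $g_f$.

\subsection{The black and white holes}

\begin{lemma}\label{conn}
The operator $\Lambda_{g_f}$ does not depend on $f$. The black hole $\B(g_f)$ is connected
and contains $T^+$. In Case A the white hole $\W(g_f)$ is connected and contains $T_f^-$.
In Case B it is empty.
\end{lemma}

\begin{proof}
Step 3 did not change the metric near $\mathcal N$. So the first statement follows from
Lemmas \ref{transI} and \ref{trunc}, the latter applied with $S^-=T^-=\emptyset$. For the
same reason $T^+\subset\B(g_f)$ and $T_f^-\subset\W(g_f)$.

By (ii), any two points of the same $C_j$ are joined by a timelike path. By (i) and (iii)
we have $C_-\to C_0\to C_+$, and every point $p$ satisfies $C_i\to p\to C_j$ for some
$i,j$. Therefore
\[
C_-\to p\to C_+\ \text{ in Case A},\qquad C_0\to p\to C_+\ \text{ in Case B}.
\]
If $p\in\B(g_f)$, a timelike path from $p$ to $C_+$ lies in $\B(g_f)$. Hence $\B(g_f)$ is
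connected. In Case A the same argument applies to $\W(g_f)$ and $C_-$. In Case B every
point is reached from $C_0$, and so from $\p\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Use Case A, with $g=g_0$ and $g'=g_{f_*}$. By Step 3 and (iii) we have
$\Sigma\subset\OO(g_0)$. So the connected set $\W(g_0)$ lies inside $\Sigma$, and the
connected set $\B(g_0)$ lies outside. Thus $\B(g_0)\cup\W(g_0)$ has two components. By
\eqref{meet}, the set $\B(g_{f_*})\cup\W(g_{f_*})$ is connected. Alexander duality gives
\[
H_{n-1}(\OO(g);\mathbb Z)\cong\mathbb Z^2,\qquad H_{n-1}(\OO(g');\mathbb Z)\cong\mathbb Z .
\]
Since $\OO$ is connected, each component of $\B\cup\W$ has connected complement in
$\R^n$. A compact connected set in $\R^n$ with connected complement has connected
boundary, by the unicoherence of $\R^n$. So the two event horizons have two components
and one component, respectively.
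\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Use Case B. In view of Lemma \ref{conn}, only the inequivalence remains to be shown. By
Step 3 the prolonged axis of $Q$ is a timelike path from $C_0$ to $C_0$, so it lies in
$\OO(g_f)$. Let $\Phi$ be a conformal equivalence from $g_{f_0}$ to $g_{f_1}$. The two
metrics agree near the connected set formed by $C_0$ and the part $z\le-1/2$ of this
path. By Lemma \ref{rigid}, $\Phi$ is the identity near the initial point of the central
ray. Lemma \ref{profile} gives $f_0=f_1$.
\end{proof}

\section{Acoustic metrics}\label{ac}

In the layers \eqref{II} the flow is exactly sonic in the $z$ direction and supersonic in
the $y_1$ direction. We hide the upstream edge in a white hole and the downstream edge in
a black hole.

\begin{proof}[Proof of Theorem \ref{acoustic}]
Let $f_0\ne f_1$ be equimeasurable profiles, for example a bump function and one of its
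translates. Write $y=(y_1,y')$ and
\[
\beta_\pm=y_1\pm(1+|y'|^2)^{1/2},
\]
where $y'$ is absent if $n=2$. Since $w\ge2>|d\beta_\pm|$, both functions are increasing
for the layers \eqref{II}. Take $R=20$ and
\begin{align*}
S^+&=\{\beta_+\ge R\},& T^+&=S^+\cap\{|x|\le3R\},\\
S^-&=\{\beta_-\le-R\},& T^-&=S^-\cap\{|x|\le4R\}.
\end{align*}
The interiors of $S^+$ and $S^-$ cover $\{|y|\ge R+1\}$.

Apply Lemma \ref{close} to the layer with $f=0$ and to the faces of $T^\pm$. The functions
are $\beta_+$, $\beta_-$, $-|x|$ on $|x|=3R$, and $|x|$ on $|x|=4R$. Condition (a) is
clear. For (b), use $\p_{y_1}$ away from the two spheres. On a sphere, at a point with
$z\ne0$, use $\p_{y_1}$ plus a multiple of $\p_z$. There remain the points with $z=0$ and
$|y|\ge3R$. If $\beta_+=R$ at such a point, then $y_1<0$ and $y'\ne0$. So $\beta_-\ne-R$,
and $d\beta_+$ and $d|x|$ are independent. The case $\beta_-=-R$ is symmetric. Thus (b)
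holds, and we obtain a vector field $v'$.

With $\chi$ as in \eqref{pre}, put
\[
v_j=\alpha\,\big[(2+\chi(y)f_j(z))\,\p_{y_1}+\p_z+v'\big],
\]
where $0\le\alpha\le1$ equals $1$ near $Q\cup T^+\cup T^-$ and is supported in a small
neighborhood of this set. Since $\chi f_j\ge0$, the functions $\beta_\pm$ remain
increasing near their faces. So $T^+$ is trapping and $T^-$ is repelling for both flows.
By Lemmas \ref{transII} and \ref{trunc}, the DN operators are equal.

An integral curve of $v_0$ through a point of the central ray crosses $Q$ from bottom to
top, with $y'=0$ and $|y_1|\le12$. Prolong it slightly along the field in brackets. If the
support of $\alpha$ is small enough, then $\alpha=0$ on the vertical half-lines that lead
away from $Q$ from its two ends. By (ii) and (iii), the central ray lies in the domain of
outer communication. Moreover, its initial point is joined to $\p\D$ by a path in this
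domain along which $z<0$, where $v_0=v_1$. By Lemmas \ref{rigid} and \ref{profile}, the
two metrics are not conformally equivalent.
\end{proof}

\begin{remark}
On a manifold, no black or white hole is needed. Let $y\in\T^{n-1}$ and
$z\in\R/10\mathbb Z$. Multiply the flows \eqref{II} by a cutoff $\alpha(z)$ equal to $1$
on $[-1,2]$, and remove a small ball from the region at rest. Every point then exchanges
signals with the boundary. Lemma \ref{transII} holds with Fourier series in $y$, and Lemma
\ref{trunc} holds with $S^\pm=T^\pm=\emptyset$, since the layer has no edge. As above, the
two metrics have the same DN operator and are not conformally equivalent.
\hfill$\lozenge$
\end{remark}

\section{The size and the existence of a black hole}\label{conf}

In this section $n=3$. Replacing $g$ by $c^2g$ multiplies $G$ by $c^2$, and
\begin{equation}\label{confid}
L_{c^2g}(u/c)=c\,L_gu-u\,L_gc .
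\end{equation}
If $c=c(x)$, the equation $L_gc=0$ reads
\begin{equation}\label{static}
\dv(A\nabla c)=0,\qquad A=\mu(H-v\otimes v).
\end{equation}
Hence $\Lambda_{c^2g}=\Lambda_g$ whenever $c$ is a positive solution of \eqref{static}
that equals $1$ near $\p\D$. The matrix $A$ is a tensor density, and it is positive
definite exactly at the subsonic points.

\subsection{Failure of unique continuation in a shell}

Use coordinates $(\theta_1,\theta_2,z)$ on $\T^2\times\R$, where $\T=\R/2\pi\mathbb Z$.
Let $A_0$ be the constant symmetric matrix with
\[
\dv(A_0\nabla)=\p_z^2+2\p_{\theta_1}\p_{\theta_2}.
\]
The next construction follows the method of Pli\'s \cite{Pli63} and Miller \cite{Mil74};
for wave operators see also \cite{Kum63,AB95}.

\begin{lemma}\label{cascade}
For every $\epsilon>0$ there are $\ell>0$, a smooth real function $\phi$, and a smooth
real symmetric matrix $E$ with $|E|<\epsilon$ and $E=0$ for $z\notin(0,\ell)$, such that
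\[
\dv((A_0+E)\nabla\phi)=0,\qquad \phi=0\ \text{ for }z\le0,\qquad
\phi=\cos\theta_1\ \text{ for }z\ge\ell .
\]
\end{lemma}

\begin{proof}
Let $k_0$ be a large odd integer, and put $r=1/z$. We first work in $r\ge k_0$. For
$k\ge k_0$ let $\vartheta_k=\theta_1$ if $k$ is odd and $\vartheta_k=\theta_2$ if $k$ is
even, and let
\[
\psi_k=r^4+k^2(r-k)^2 .
\]
Using a fixed cutoff function of $r-k_0$, modify $\psi_{k_0}$ in $r\le k_0+1/5$ so that it
is constant near $r=k_0$. Take $\chi\in C_0^\infty(-\frac34,\frac34)$ equal to $1$ on
$[-\frac23,\frac23]$, and $\tilde\chi\in C_0^\infty(-\frac45,\frac45)$ equal to $1$ on
$[-\frac34,\frac34]$. Put
\begin{align*}
\phi&=\sum_{k\ge k_0}\chi(r-k)\,e^{-\psi_k}\cos(2^k\vartheta_k),\\
E'&=\sum_{k\ge k_0}4^{-k}\,\tilde\chi(r-k)\,e^{\psi_k}\p_z^2(e^{-\psi_k})\
\p_{\vartheta_k}\otimes\p_{\vartheta_k}.
\end{align*}
Each derivative of the $k$-th term of $E'$ is bounded by $4^{-k}$ times a polynomial in
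$k$.

The operator $\p_{\theta_1}\p_{\theta_2}$ annihilates $\phi$, and the $k$-th term of $E'$
acts only on the $k$-th term of $\phi$. So $\dv((A_0+E')\nabla\phi)$ is supported in the
disjoint zones $\frac23\le|r-k|\le\frac34$. In such a zone it has the form
$b_k(z)\cos(2^k\vartheta_k)=\dv Z$, where
\[
Z=2^{-k}b_k(z)\sin(2^k\vartheta_k)\,\p_{\vartheta_k},\qquad
b_k=[\p_z^2,\chi(r-k)]\,e^{-\psi_k}.
\]
At each point of the zone exactly one other term of $\phi$ is present. Its index
$j=k\pm1$ satisfies $\frac14\le|r-j|\le\frac13$. For large $k_0$ we have
\[
\psi_k-\psi_j\ge\tfrac49k^2-\tfrac19(k+1)^2\ge\tfrac14k^2,\qquad|\p_z\psi_j|\ge1 .
\]
Therefore $q=\nabla\phi$ satisfies $|q|\ge\frac12e^{-\psi_j}$. In the zones put
\[
E''=-\frac{Z\otimes q+q\otimes Z}{|q|^2}+\frac{(Z\cdot q)\,q\otimes q}{|q|^4},
\]
and put $E''=0$ elsewhere. Then $E''q=-Z$, so $\phi$ solves the equation with $E=E'+E''$.

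The matrix $E''$ is unchanged if $Z$ and $q$ are both multiplied by $e^{\psi_j}$. The
derivatives of order $m$ of $e^{\psi_j}q$ are $O(e^{C_mk})$, and those of $e^{\psi_j}Z$
are $O(e^{C_mk-k^2/4})$. So the derivatives of $E''$ satisfy bounds of the second kind.
It follows that $\phi$ and $E$ extend smoothly by zero to $z\le0$, and that
$|E|<\epsilon$ if $k_0$ is large.

Near $z=1/k_0$ we have $E=0$, and $\phi$ is a nonzero constant multiple of
$\cos(2^{k_0}\theta_1)$. We extend both by these formulas to $z\ge1/k_0$. Everything has
period $2\pi2^{-k_0}$ in the two angles. It remains to dilate all three variables by
$2^{k_0}$ and to normalize $\phi$.
\end{proof}

\begin{lemma}\label{step}
For all $\epsilon,\lambda>0$ there are $\ell$ and $E$ as in Lemma \ref{cascade}, and a
smooth solution $c>0$ of $\dv((A_0+E)\nabla c)=0$, such that $c=\lambda$ for $z\le0$,
$c=1$ for $z\ge\ell$, and $|c-1|\le|\lambda-1|+\epsilon$.
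\end{lemma}

\begin{proof}
Take $\phi$ from Lemma \ref{cascade}, and $\delta>0$ with
$\delta\sup|\phi|<\min(1,\lambda,\epsilon)$. The solution $\lambda+\delta\phi$ passes from
$\lambda$ to $\lambda+\delta\cos\theta_1$. A copy of $1+\delta\phi$ reflected in $z$
passes from $1+\delta\cos\theta_1$ to $1$. Between them take
$c=\delta(b(z)+\cos\theta_1)$, where $b$ goes monotonically from $\lambda/\delta$ to
$1/\delta$, and let the only nonzero entries of $E$ be
\[
E^{1z}=E^{z1}=2b'\sin\theta_1,\qquad E^{11}=2b'^2+b''\cos\theta_1 .
\]
Then
\[
E\nabla c=-\delta\big(b''\sin\theta_1\cos\theta_1\,\p_{\theta_1}+2b'\sin^2\theta_1\,\p_z\big).
\]
Its divergence is $-\delta b''=-\dv(A_0\nabla c)$. If $b$ varies slowly enough, then
$|E|<\epsilon$.
\end{proof}

Let $\Pi$ be the plane of covectors spanned by $dz$ and $d\theta_1+d\theta_2$. Positivity
on $\Pi$ is a convex condition. It holds for positive definite matrices, and for $A_0+E$
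if $E$ is small.

\begin{lemma}\label{real}
Let a stationary metric be subsonic on an embedded shell $\T^2\times[z_1,z_2]$. Let $A'$
be a smooth symmetric matrix on the shell that is positive on $\Pi$ and equals $A$ near
the two boundary tori. Then the metric can be changed inside the shell so that $A$ becomes
$A'$. For the new metric, timelike paths lead from every point of the shell to both
boundary tori and back.
\end{lemma}

\begin{proof}
Keep $\mu$, and take $v=M(\p_{\theta_1}-\p_{\theta_2})$. The annihilator of $v$ is $\Pi$,
so $H=A'/\mu+v\otimes v$ is positive definite for large $M$. Near the boundary tori
$A'>0$, so there $v$ can be deformed back to the original field. The inequality
$A'(dz,dz)>0$ means $|v\cdot dz|<H(dz)^{1/2}$. Hence there are fields of timelike
velocities on the shell with $\dot z>0$ and with $\dot z<0$.
\end{proof}

\subsection{Proof of Theorem \ref{size}}

(a) A sphere with a thin handle gives a torus in $\D\setminus\overline{\D'}$ that encloses
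$\D'$. Take $\ell,E,c$ from Lemma \ref{step}, with $\epsilon$ small. Parametrize a thin
collar of the torus by $\T^2\times[-2,\ell+2]$, with $z$ increasing outward. Let
$A'=A_0+E$ for $0\le z\le\ell$. In the rest of the collar, where $c$ is locally constant,
join $A_0$ to $A$ by convex combinations.

Lemma \ref{real} gives a metric $g_1$. Extend $c$ by $\lambda$ inside the collar and by
$1$ outside, and put $g_2=c^2g_1$. By \eqref{confid}, $\Lambda_{g_1}=\Lambda_{g_2}$. For
each of $g,g_1,g_2$, any two points outside $\D'$ are joined by a timelike path, and in
$\D'$ the three metrics have the same timelike paths. So they have the same black and
white holes.

(b) In the ingoing coordinates $(r,\theta,\varphi)$, the matrix $A$ of the Kerr metric is
a positive multiple of the matrix of
\[
\Delta\,\xi_r^2+2a\,\xi_r\xi_\varphi+\xi_\theta^2+\frac{\xi_\varphi^2}{\sin^2\theta},
\qquad\Delta=r^2-2mr+a^2 .
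\]
Take an equatorial circle $\Gamma=\{r=r_0,\ \theta=\pi/2\}$ outside the horizon with
$0<\Delta(r_0)<a^2$. It lies in the ergoregion. Replace $\varphi$ by
$\varphi-a(r-r_0)/\Delta(r_0)$, and let $p_1,p_2$ be suitable multiples of $r-r_0$ and
$\theta-\pi/2$. Then, on $\Gamma$, the matrix $A$ is a constant positive multiple of
$\operatorname{diag}(1,1,-1)$ in the coordinates $(p_1,p_2,\varphi)$.

For a large integer $k$ put
\[
p_1+ip_2=k^{-1}e^{z/(\sqrt2k)+i\vartheta},\qquad
\theta_1=k(\vartheta+k\varphi),\qquad\theta_2=k(\vartheta-k\varphi).
\]
The functions $(\theta_1,\theta_2,z)$ define a finite covering of
$\T^2\times[-1,\ell+1]$ by a shell around $\Gamma$. As $k\to\infty$ with $\ell$ fixed, the
coframe $k^{-2}(d\theta_1,d\theta_2,dz)$ and its dual frame remain bounded. Moreover, in
these coordinates $A$ is a constant positive multiple of $A_0+o(1)$.

Replace $A$ by the same multiple of $A_0+E$, with $E$ from Lemma \ref{step}, interpolating
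in $[-1,0]$ and $[\ell,\ell+1]$. Keep $\mu$ and $v$. If $\epsilon$ is small and then $k$
is large, the resulting metric $g_1$ is uniformly close to $g$. So is $g_2=c^2g_1$, if
$\lambda\ne1$ is close to $1$. Both metrics equal $g$ outside a small neighborhood of
$\Gamma$. The condition $g_{00}<0$ in that neighborhood, and the timelike paths between it
and $\p\D$, persist under small perturbations. So the ergoregion, the black hole and
$\OO$ are unchanged.

By \eqref{confid}, $\Lambda_{g_1}=\Lambda_{g_2}$. An equivalence from $g_1$ to $g_2$ would
be a conformal equivalence from $g_1$ to itself. By Lemma \ref{rigid} it would be the
identity, which is impossible because $c\not\equiv1$.\qed

\subsection{Proof of Theorem \ref{exist}}

We use the classical fact that a flat end is conformal to the throat of an extremal black
hole; cf.\ \cite{CT84}.

Work on $\R_s\times S^2$, with area-preserving coordinates $(h,\varphi)$ on the sphere,
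where $h$ is the height. Take $v=0$, $\mu=a(s)>0$, and
$A=a(s)\,\p_s\otimes\p_s+A_{\rm tan}$, where $A_{\rm tan}$ is tangent to the spheres and
positive definite on them. For $|s|\ge2$ let $a=s^2$ and let $A_{\rm tan}$ be round, so
that both ends are Minkowskian. Near the circle $\{s=h=0\}$ let $A$ be the identity matrix
in $(s,h,\varphi)$. The function
\[
c=\int_{-\infty}^s\frac{ds'}{a(s')}
\]
is a positive solution of \eqref{static}. It equals $1/|s|$ for $s\le-2$, and it equals
$c_0+s$ near the circle, for some $c_0>0$.

We now make $c$ constant in a thin solid torus. Put $s+ih=\delta e^{z+i\theta_1}$ and
$\theta_2=\varphi$, with $\delta$ small. For $z\le1$, in the coordinates
$(\theta_1,\theta_2,z)$,
\[
A=\operatorname{diag}(1,\delta^2e^{2z},1),\qquad c=c_0+\delta e^z\cos\theta_1 .
\]
Let $b(z)>0$ be smooth and convex, equal to $e^z$ for $z\ge-1$ and constant for $z\le-2$.
As $z$ decreases from $0$, we change $A$ and $c$ as follows.
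\begin{itemize}
\item On $[-1,0]$, pass from $A$ to $A_0+\p_{\theta_1}\otimes\p_{\theta_1}$ by convex
combinations. Only $A^{12}$ and $A^{22}$ change, and they depend only on $z$. So $c$
remains a solution.
\item On $[-2,-1]$, take $A_0+(b''/b)\,\p_{\theta_1}\otimes\p_{\theta_1}$ and
$c=c_0+\delta b(z)\cos\theta_1$.
\item On $[-2-\ell,-2]$, take $A_0+E$ and $c=c_0+\delta b(-2)\phi$, where $E$ and $\phi$
are translates of those in Lemma \ref{cascade}.
\item Below this interval put $c=c_0$, and return to the original $A$ by convex
combinations.
\end{itemize}
The new $c$ is positive if $\delta$ is small, and the new matrix is positive on $\Pi$.
Lemma \ref{real} gives a metric $g$ with $L_gc=0$ for which any two points are joined by a
timelike path. Remove a small open ball from the subsonic core of the solid torus, where
$c=c_0$. What remains is diffeomorphic to $\overline\D\setminus\{O_1,O_2\}$, and $g$ has
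the stated properties.

Put $g'=(c/c_0)^2g$. For $s\ge2$ we have $c=c_\infty-1/s$, so this end is asymptotically
flat. In the other end put $r=-s$, $\varrho=1/r$ and $\tilde t=t-b_1(r)$. Here $|b_1'|<1$,
$b_1=r+1/r$ for large $r$, and $b_1$ is constant for $r\le2$. For small $\varrho$,
\[
c_0^2\,g'=\varrho^2(d\tilde t+d\varrho)^2-2(d\tilde t+d\varrho)\,d\varrho-g_{S^2}.
\]
This formula defines a stationary metric for $|\varrho|\le1$, with $g'^{00}$ a positive
multiple of $2-\varrho^2$. We continue $g'$ by it to $\varrho=-1$, and then fill in a ball
by extending $(\mu,v,H)$ arbitrarily. We call the center of this ball $O_1$.

At $\varrho=0$ every timelike path has $\dot\varrho<0$. In the exterior, $g'$ has the same
timelike curves as $g$. So the black hole of $g'$ is exactly the ball bounded by
$\varrho=0$.

Finally, let $u$ solve the initial-boundary value problem for $g$. In the end $s\le-2$ it
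is supported in $t\ge r-C$, so it vanishes for $\tilde t\ll0$. By \eqref{confid}, the
function $c_0u/c$ solves the wave equation of $g'$ outside the black hole. By finite speed
of propagation it equals there the solution for $g'$ with the same Dirichlet data. Near
the boundary it equals $u$. Hence $\Lambda_g=\Lambda_{g'}$.\qed

\begin{remark}
Our metrics are not required to satisfy the Einstein equations, and the flows of Theorem
\ref{acoustic} are not potential flows. The horizon in Theorem \ref{exist} is degenerate.
In Theorems \ref{top}--\ref{acoustic} the layer does not separate $\OO(g)$, so this domain
is not simply connected. We do not know whether $\Lambda_g$ determines the conformal class
of $g$ when $n\ge3$ and $\OO(g)$ is simply connected, or whether uniqueness holds in a
$C^\infty$ neighborhood of a rotating Kerr metric.\hfill$\lozenge$
\end{remark}

\end{document}
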